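\documentclass[aps,prx,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Entropy-based random quantum states with an arbitrary centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian of the von Neumann entropy defines the Bogoliubov--Kubo--Mori (BKM) metric, whose volume $dV$ gives a random state ensemble recently introduced by Miller. That ensemble is centred on the maximally mixed state, it is restricted to finite dimension, and only the mean of its entropy is known exactly. We remove all three restrictions. For every reference state $\sigma$ and every $n\geq0$ we normalise the measure $e^{-nS(\sigma\|\rho)}dV(\rho)$ in closed form and give an exact sampling algorithm. The known volume formula and sampling theorem are the case $n=0$. We obtain the full distribution of the relative entropy, all moments of the von Neumann entropy, and the eigenvalue density of the BKM ensemble in every dimension. We then extend the construction to Gaussian states of $N$ modes. The fermionic ensemble is generated by the antisymmetric part of a BKM Hamiltonian. The bosonic ensemble exists precisely when $n>2N-1$, and is a quantum version of the Wishart distribution.
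\end{abstract}

\maketitle

\section{Introduction}

Random density matrices describe the typical entanglement of subsystems \cite{page} and provide priors for state inference \cite{granade}. One way to choose their distribution is to use the volume of a metric on state space, as in the Hilbert--Schmidt \cite{zs} and Bures--Hall \cite{hall} ensembles. Miller \cite{miller} added a third example, based on the entropy metric of Balian \emph{et al.} \cite{balian}. He computed its volume, found an exact sampler, and derived the eigenvalue density and mean entropy at large dimension. Sohail and Wei \cite{sohail} then obtained the mean entropy in every dimension; see also \cite{huang}.

Three problems remain. First, the ensemble is unitarily invariant, so it cannot encode information about the state. Ensembles with a fixed average state were recently built on the induced measures \cite{swm}, where constrained BKM ensembles are raised as an open direction. Second, the finite-size eigenvalue density and the higher cumulants of the entropy are left open in \cite{miller,sohail}. Third, Ref.~\cite{miller} asks for an extension to infinite-dimensional systems such as Gaussian states.

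Here we address all three by weighting the BKM volume with $e^{-nS(\sigma\|\rho)}$. Classically, this weight turns Jeffreys' prior into the Dirichlet, beta and Wishart conjugate priors \cite{dy}. We show that their quantum counterparts are also exactly solvable, although $\rho$ and $\sigma$ do not commute.

Several of our tools are known. The spectra of triangular Gaussian matrices and of their corners were found by Cheliotis \cite{chel} and by Forrester and Wang \cite{fw}. Taking the logarithm of a Gelfand--Tsetlin pattern is an idea from Poisson geometry \cite{am}, and such patterns were used for sampling unitary orbits in \cite{lmv}. Gaussian rank-one series were studied by Olshanski and Vershik \cite{ov}. Moments are computed with shift operators in the manner of \cite{bg}.

Section~\ref{sec:known} reviews the BKM ensemble. Section~\ref{sec:dir} introduces the centred ensembles and evaluates their normalisation, and Section~\ref{sec:alg} shows how to sample them. Section~\ref{sec:finite} treats finite-size statistics, and Section~\ref{sec:gauss} treats Gaussian states.

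\section{Entropy-based random density matrices: known results}\label{sec:known}

Consider full-rank density matrices on $\mathbb C^N$ with $N\geq2$, and set $M=N(N-1)/2$. We write $\psi_k$ for the polygamma functions and $\Delta(x)=\prod_{j<k}(x_k-x_j)$. For a Hermitian matrix, $\Delta$ refers to its eigenvalues. A scalar added to a matrix means a multiple of the identity. The entropy is $S(\rho)=-\Tr\rho\ln\rho$, and the relative entropy is $S(\sigma\|\rho)=\Tr\sigma(\ln\sigma-\ln\rho)$.

The BKM metric is
\begin{equation}\label{eq:metric}
ds^2=-d^2S=\Tr(d\rho\,d\ln\rho),
\end{equation}
and $dV$ denotes its Riemannian volume. Miller \cite{miller} proved that
\begin{equation}\label{eq:vol}
\int dV=\frac{2^M\pi^{N^2/2}}{\Gamma(N^2/2)} .
\end{equation}
He also proved that the normalised measure is the law of $UXX^\dagger U^\dagger/\Tr XX^\dagger$. Here $U$ is Haar distributed and $X$ is lower triangular, with standard complex Gaussians below the diagonal and $|X_{kk}|^2$ gamma distributed with shape $1/2$. His large-$N$ formula for the mean entropy is
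\begin{equation}\label{eq:miller}
\langle S\rangle=\ln(N/2)-\gamma+\tfrac12+O(N^{-1}\ln N),
\end{equation}
where $\gamma$ is Euler's constant. Sohail and Wei \cite{sohail} allowed an additional weight $(\det\rho)^{a-1/2}$ and expressed $\langle S\rangle$ as a finite sum of polygamma functions.

\section{A Dirichlet integral over density matrices}\label{sec:dir}

Let $A$ be positive definite with eigenvalues $a_1,\dots,a_N$, and put $\beta=\Tr A+M$. Define the ensemble
\begin{equation}\label{eq:PA}
P_A(d\rho)=\frac{1}{Z(A)}\,e^{\Tr[(A-\frac12)\ln\rho]}\,dV(\rho).
\end{equation}
The choice $A=\frac12+n\sigma$ gives
\begin{equation}
P_A(d\rho)\propto e^{-nS(\sigma\|\rho)}dV(\rho).
\end{equation}
For $n>0$ the weight is largest at $\rho=\sigma$, and $n$ sets its sharpness. Miller's ensemble is $A=\frac12$, and the family of \cite{sohail} consists of the scalar matrices $A=a$.

\begin{thm}\label{thm:dir}
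For every positive definite $A$,
\begin{equation}\label{eq:Z}
\boxed{\quad Z(A)=(2\pi)^M\,\frac{\det\Gamma(A)}{\Gamma(\Tr A+M)}\quad}
\end{equation}
In an eigenbasis of $A$, the numbers $e^{(\ln\rho)_{kk}}$ are distributed as the first $N$ components of a Dirichlet vector with parameters $(a_1,\dots,a_N,M)$.
\end{thm}

At $A=\frac12$ this reduces to \eqref{eq:vol}. The proof rests on a change of variables that makes the BKM volume flat.

For a Hermitian matrix $Y$, let $Y_k$ be its upper left $k\times k$ corner, with eigenvalues $y^{(k)}_i$ and unit eigenvectors $u^{(k)}_i$. The phases of the eigenvectors are fixed by any measurable rule. The array $y=(y_i^{(k)})$ is the Gelfand--Tsetlin pattern of $Y$. Outside a null set its rows interlace strictly, and
\begin{align}
Y_{k+1}&=\begin{pmatrix}Y_k&z\\ z^\dagger&c\end{pmatrix},\qquad
z=\sum_{i=1}^ke^{\mathrm i\theta^{(k)}_i}\sqrt{w_i}\,u_i^{(k)},\nonumber\\
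c&=\sum_jy_j^{(k+1)}-\sum_jy_j^{(k)},\label{eq:build}\\
w_i&=-\frac{\prod_j(y_i^{(k)}-y_j^{(k+1)})}{\prod_{j\neq i}(y_i^{(k)}-y_j^{(k)})}.\nonumber
\end{align}
So $Y$ is specified by an interlacing pattern and $M$ angles $\theta$.

Now let $X$ be lower triangular with positive diagonal, and put $g_k=X_{kk}^2$. Let $L$ be the Hermitian matrix that has the same angles as $XX^\dagger$ and whose pattern is the entrywise logarithm of the pattern of $XX^\dagger$. The logarithm preserves interlacing, so $X\mapsto L$ is a bijection onto the Hermitian matrices, up to null sets. The matrices $W=e^L$ and $XX^\dagger$ are different in general, but they have the same spectrum. Let $dV_+$ be the volume of the metric $\Tr(dW\,d\ln W)$ on the cone of positive matrices.

\begin{lem}\label{lem:flat}
Under this correspondence $L_{kk}=\ln g_k$, and
\begin{equation}
dV_+(W)=2^M\prod_kg_k^{-1/2}dg_k\prod_{j>k}d^2X_{jk}.
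\end{equation}
\end{lem}

The proof is in Appendix~\ref{app:flat}.

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Work in an eigenbasis of $A$ and consider the measure
\begin{equation}\label{eq:cone}
e^{\Tr[(A-\frac12)\ln W]-\Tr W}\,dV_+(W).
\end{equation}
By Lemma~\ref{lem:flat} it equals
\begin{equation}\label{eq:prod}
2^M\prod_kg_k^{a_k-1}e^{-g_k}dg_k\prod_{j>k}e^{-|X_{jk}|^2}d^2X_{jk},
\end{equation}
which has total mass $(2\pi)^M\det\Gamma(A)$.

Next write $W=\tau\rho$ with $\tau=\Tr W$. Since $\Tr\rho\,d\ln\rho=\Tr d\rho=0$, the metric on the cone is $d\tau^2/\tau+\tau\,ds^2$. Hence $dV_+=\tau^{N^2/2-1}d\tau\,dV$, and \eqref{eq:cone} also equals
\begin{equation}\label{eq:split}
Z(A)\,\tau^{\beta-1}e^{-\tau}d\tau\,P_A(d\rho).
\end{equation}
Comparing total masses gives \eqref{eq:Z}. Finally, $e^{(\ln\rho)_{kk}}=g_k/\tau$ and $\tau=\sum_kg_k+\sum_{j>k}|X_{jk}|^2$. The last sum is an independent gamma variable of shape $M$, which gives the Dirichlet law.
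\end{proof}

From now on $W$ denotes a random matrix with the normalised law \eqref{eq:cone}. For small Hermitian $Y$ the proof gives
\begin{equation}\label{eq:mgf}
\big\langle e^{\Tr Y\ln W}\big\rangle=\frac{\det\Gamma(A+Y)}{\det\Gamma(A)}.
\end{equation}
Differentiating \eqref{eq:Z} gives $\langle\ln\rho\rangle=\psi_0(A)-\psi_0(\beta)$. Thus $P_A$ is the maximum-entropy deformation of the BKM ensemble with this prescribed mean of $\ln\rho$.

\begin{cor}\label{cor:rel}
Let $\sigma$ commute with $A$ and have eigenvalues $p_k$ in a common eigenbasis. Under $P_A$,
\begin{equation}
S(\sigma\|\rho)\overset{d}{=}\sum_kp_k\ln\frac{p_k}{q_k}-\ln\eta ,
\end{equation}
where $q$ is Dirichlet$(a_1,\dots,a_N)$ and $\eta$ is an independent Beta$(\Tr A,M)$ variable.
\end{cor}
\begin{proof}
Write $g_k/\tau=q_k\eta$ with $\eta=\sum_jg_j/\tau$, and use the independence of a Dirichlet vector and its normalising sum.
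\end{proof}

For Miller's ensemble the corollary applies to every $\sigma$. It therefore determines the exact volume of every ball $\{\rho:S(\sigma\|\rho)\leq r\}$, where the hypothesis-testing argument of \cite{miller} uses only infinitesimal balls.

The vector $q$ is the Gibbs distribution of the diagonal part of the Hamiltonian $-\ln\rho$. At $A=\frac12$ it follows the classical Jeffreys prior. No other unitarily invariant ensemble of full-rank states has this property. Indeed, $q$ fixes the diagonal of the traceless Hamiltonian, and the characteristic function of an invariant random matrix is determined by its values on diagonal matrices.

\section{Algorithm for generating centred states and Hamiltonians}\label{sec:alg}

A Haar rotation cannot produce $P_A$ unless $A$ is scalar. Instead, the eigenvectors are built from the smaller corners of the triangular matrix.

\begin{thm}\label{thm:alg}
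In an eigenbasis of $A$, carry out the following steps.
\begin{enumerate}[label=\Alph*)]
\item Draw a lower-triangular $X$ with independent entries. Those below the diagonal are standard complex Gaussians, and $X_{kk}^2$ is a gamma variable of shape $a_k$ and unit scale.
\item For $k=1,\dots,N$, let $y^{(k)}$ be the logarithms of the eigenvalues of $X_kX_k^\dagger$, where $X_k$ is the upper left $k\times k$ corner of $X$.
\item Draw $M$ independent uniform angles, and assemble a Hermitian matrix $L$ from $y$ and these angles using \eqref{eq:build}.
\end{enumerate}
Then $\rho=e^L/\Tr e^L$ has exactly the law $P_A$.
\end{thm}
\begin{proof}
Step A samples the normalised measure \eqref{eq:prod}. Its density depends only on the pattern of $XX^\dagger$. By \eqref{eq:leb} the angles are therefore uniform and independent of the pattern, so they may be drawn afresh. Hence $e^L$ has the law of $W$, and \eqref{eq:split} finishes the proof.
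\end{proof}

The procedure needs $O(N^2)$ random numbers and $O(N)$ diagonalisations, with no rejection step. At $A=\frac12$ the output is unitarily invariant and has the spectrum of $XX^\dagger/\Tr XX^\dagger$, which recovers Miller's theorem.

The Hamiltonian also has a direct description, in which no logarithm appears.

\begin{cor}\label{cor:series}
Let $v_0,v_1,\dots$ be independent centred complex Gaussian vectors, with $v_k$ of covariance $(A+k)^{-1}$. Then
\begin{equation}
\boxed{\quad H=\sum_{k=0}^\infty\Big(v_kv_k^\dagger-\frac{\|v_k\|^2}{N}\Big)\quad}
\end{equation}
converges almost surely, and $e^{-H}/\Tr e^{-H}$ has law $P_A$.
\end{cor}
\begin{proof}
The terms are independent, with means and variances of order $k^{-2}$, so the series converges. Put $L^{(m)}=\ln m-\sum_{k<m}v_kv_k^\dagger$. For small Hermitian $Y$,
\begin{equation*}
\big\langle e^{\Tr YL^{(m)}}\big\rangle=m^{\Tr Y}\prod_{k<m}\frac{\det(A+k)}{\det(A+Y+k)} .
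\end{equation*}
By Gauss's product for the gamma function this tends to \eqref{eq:mgf}. So $L^{(m)}$ converges in law to $\ln W$, and we take traceless parts.
\end{proof}

Miller's random Hamiltonian is therefore the traceless part of a sum of rank-one terms formed from standard Gaussian vectors, with harmonic weights $1/(k+\frac12)$.

\section{Entropy statistics and eigenvalue density at finite size}\label{sec:finite}

Every joint moment of the traces $\Tr\rho^s$ can be computed in finite form. For a vector $\vec a$ define
\begin{equation}
\mathcal Z(\vec a)=\frac{\Delta(\vec a)\prod_k\Gamma(a_k)}{\Gamma(M+\sum_ka_k)},
\end{equation}
and for a scalar $a$ define
\begin{equation}
\Phi_s(u)=\Big(1+\frac su\Big)^N\frac{\Gamma(a+u+s)}{\Gamma(a+u)} .
\end{equation}

\begin{thm}\label{thm:mom}
Let $s_1,\dots,s_l>0$ and $\mathcal M=\langle\prod_i\Tr\rho^{s_i}\rangle$ under $P_A$. If the $a_k$ are distinct, then
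\begin{equation}\label{eq:shift}
\mathcal M=\frac1{\mathcal Z(\vec a)}\sum_{k_1,\dots,k_l=1}^N\mathcal Z\Big(\vec a+\sum_is_i\vec e_{k_i}\Big),
\end{equation}
where the $\vec e_k$ are the unit vectors. If $A=a$ is scalar, then
\begin{multline}\label{eq:res}
\mathcal M=\frac{\Gamma(\beta)}{\Gamma(\beta+\sum_is_i)}\sum_{\mathcal P}\Res_{u=0}\bigg\{\prod_{B\in\mathcal P}\Phi_{s_B}(u_B)\\
\times\det\Big[\frac1{s_B+u_B-u_{B'}}\Big]_{B,B'\in\mathcal P}\bigg\}.
\end{multline}
Here $\mathcal P$ runs over the set partitions of $\{1,\dots,l\}$, $s_B=\sum_{i\in B}s_i$, and the residue is taken in every $u_B$. In both cases
\begin{equation}
\langle S^l\rangle=(-1)^l\,\partial_{s_1}\cdots\partial_{s_l}\mathcal M\,\big|_{s_1=\dots=s_l=1}.
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:mom}. For the rest of this section $A=a$ is scalar, so $\beta=Na+M$. The poles in \eqref{eq:res} have order at most $N$, so each moment of the entropy is a finite polynomial in polygamma values.

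The case $l=1$ recovers the formula of Sohail and Wei \cite{sohail},
\begin{equation}\label{eq:Q}
Q(s):=\langle\Tr W^s\rangle=\sum_{k=0}^{N-1}\binom N{k+1}\frac{s^k}{k!}\,\partial_a^k\frac{\Gamma(a+s)}{\Gamma(a)} .
\end{equation}
It can be inverted explicitly (Appendix~\ref{app:mom}). The probability density of one unordered eigenvalue of $\rho$ is
\begin{equation}\label{eq:dens}
P(r)=\frac1N\sum_{k=0}^{N-1}\binom N{k+1}\frac{(-\partial_rr)^k}{k!}\,\partial_u^kh_u(r)\Big|_{u=a},
\end{equation}
where $h_u$ is the Beta$(u,\beta-u)$ density and $\partial_rr$ is the operator $h\mapsto(rh)'$.

The case $l=2$ gives the variance. For $0\leq k<N$ put
\begin{align}
b_k&=a\binom N{k+1}+\binom N{k+2},\nonumber\\
c_k&=(k+1)b_k+\binom N{k+2}+\sum_{i=0}^{N-1-k}\frac{b_{k+i}}{i!}\psi_i(a+1),\nonumber
\end{align}
and set $\mu=c_0/\beta-1$. Then $\langle S\rangle=\psi_0(\beta+1)-\mu$, and
\begin{equation}\label{eq:var}
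\boxed{\ \Var S=\frac{Q''(2)-\Xi-\beta\mu(\mu+2)}{\beta(\beta+1)}-\psi_1(\beta+1)\ }
\end{equation}
where
\begin{multline}
\Xi=\sum_{j,k=0}^{N-1}(-1)^j\binom{j+k}j\Big[\tfrac14b_jb_k\\
+\big(c_j-(j+k+\tfrac32)b_j\big)\big(c_k-\tfrac12b_k\big)\Big].
\end{multline}
For a BKM qubit, $N=2$ and $a=\frac12$, these formulas give
\begin{equation*}
\langle S\rangle=2\ln2-\frac{\pi^2}8,\qquad
\Var S=\frac{7\pi^2}{12}-\frac{\pi^4}{64}-\frac72\zeta(3).
\end{equation*}

The residue form also suits large $N$. In Appendix~\ref{app:asym} we sharpen \eqref{eq:miller} to
\begin{equation}\label{eq:sharp}
\langle S\rangle=\ln(N/2)-\gamma+\frac12+\frac1{N^2}+O(N^{-4}),\qquad a=\tfrac12 .
\end{equation}

\section{Random Gaussian states}\label{sec:gauss}

Let $R_1,\dots,R_{2N}$ be Majorana operators with $\{R_j,R_k\}=\delta_{jk}$, or bosonic quadratures with $[R_j,R_k]=\mathrm i\Omega_{jk}$. In this section $N\geq1$ counts modes. The faithful Gaussian states with zero mean are
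\begin{equation}
\rho_G=\exp\Big(-\tfrac12\sum_{j,k}G_{jk}R_jR_k-F(G)\Big).
\end{equation}
The Hermitian matrix $G$ is purely imaginary for fermions, and real and positive definite for bosons. The mode energies $\epsilon_j$ are its nonnegative eigenvalues in the first case and its symplectic eigenvalues in the second. Then $F=\sum_jf(\epsilon_j)$, with $f=\ln[2\cosh(\epsilon/2)]$ for fermions and $f=-\ln[2\sinh(\epsilon/2)]$ for bosons. On these families the BKM metric is the Hessian $d^2F$, and we write $dV(G)$ for its volume.

Let $\sigma$ be a Gaussian state with zero mean, possibly pure, whose normal modes have mean occupations $p_1,\dots,p_N$. Put $K_{jk}=\Tr(\sigma R_kR_j)$. Define $C=K-\frac12$ for fermions and $C=\operatorname{Re}K$ for bosons. The eigenvalues of $C$ are $\pm(\frac12-p_j)$ in the first case, and its symplectic eigenvalues are $p_j+\frac12$ in the second. In both cases
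\begin{equation}\label{eq:relG}
S(\sigma\|\rho_G)=\tfrac12\Tr GC+F(G)-S(\sigma).
\end{equation}

\begin{thm}\label{thm:gauss}
For $n\geq0$ let $Z(n,\sigma)=\int e^{-nS(\sigma\|\rho_G)}dV(G)$. For fermions,
\begin{multline}\label{eq:ZF}
Z(n,\sigma)=(2\pi)^{N(N-1)}e^{nS(\sigma)}\\
\times\prod_{j=1}^N\frac{\Gamma(np_j+\frac12)\,\Gamma(n-np_j+\frac12)}{\Gamma(n+2j-1)} .
\end{multline}
For bosons the integral is finite if and only if $n>2N-1$, and then
\begin{multline}\label{eq:ZB}
Z(n,\sigma)=(2\pi)^{N^2}e^{nS(\sigma)}\\
\times\prod_{j=1}^N\frac{\Gamma(np_j+\frac12)\,\Gamma(n+1-2j)}{\Gamma(n+np_j+\frac12)} .
\end{multline}
\end{thm}

The proof is in Appendix~\ref{app:gauss}. Setting $n=0$ shows that fermionic Gaussian states have BKM volume
\begin{equation}
\int dV(G)=\frac{2^{N(N-1)}\pi^{N^2}}{\prod_{j=1}^N(2j-2)!}.
\end{equation}
The bosonic volume is infinite, so in that case a reference state is unavoidable. Both ensembles can be sampled exactly.

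\begin{thm}\label{thm:galg}
The following procedures generate $G$ with law $e^{-nS(\sigma\|\rho_G)}dV(G)/Z(n,\sigma)$.

\emph{Fermions, any $n\geq0$.}
\begin{enumerate}[label=\Alph*)]
\item Use Theorem~\ref{thm:alg} in dimension $2N$ with $A=\frac12+nK$, and let $H=-\ln\rho$.
\item Return $G=H-H^T$.
\end{enumerate}

\emph{Bosons, any integer $n\geq2N$.}
\begin{enumerate}[label=\Alph*)]
\item For each positive $\nu$ in the list $\frac{n-1}2,\frac{n-3}2,\dots$, independently draw a centred complex Gaussian vector $v_\nu$ with covariance $(nC+\mathrm i\nu\Omega)^{-1}$.
\item If $n$ is odd, draw an independent centred real Gaussian vector $\xi$ with covariance $(nC)^{-1}$. Otherwise set $\xi=0$.
\item Return $G=\xi\xi^T+2\sum_\nu\operatorname{Re}(v_\nu v_\nu^\dagger)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I(Y)=\int e^{-\frac12\Tr GY-nF(G)}dV(G)$. By \eqref{eq:relG}, the target law has Laplace transform
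\begin{equation*}
\big\langle e^{-\frac12\Tr GY}\big\rangle=I(nC+Y)/I(nC).
\end{equation*}
It suffices to match this for small $Y$.

For fermions, \eqref{eq:IF} shows that the ratio is $\det\Gamma(A+Y)/\det\Gamma(A)$. Since $Y$ is antisymmetric and hence traceless,
\begin{equation*}
-\tfrac12\Tr[(H-H^T)Y]=\Tr Y\ln W .
\end{equation*}
The claim now follows from \eqref{eq:mgf}.

For bosons and integer $n$, \eqref{eq:IB} gives $I(Y)\propto\prod_j\prod_\nu(y_j+\nu)^{-1}$. Here $y_j$ are the symplectic eigenvalues of $Y$, and $\nu$ runs from $-\frac{n-1}2$ to $\frac{n-1}2$ in unit steps. Since $\det(Y+\mathrm i\nu\Omega)=\prod_j(y_j^2-\nu^2)$, we get
\begin{equation*}
I(Y)\propto(\det Y)^{-\delta/2}\prod_{\nu>0}\det(Y+\mathrm i\nu\Omega)^{-1},
\end{equation*}
with $\delta=1$ for odd $n$ and $\delta=0$ for even $n$. The factors of $I(nC+Y)/I(nC)$ are then the Gaussian averages of $e^{-\xi^TY\xi/2}$ and $e^{-v_\nu^\dagger Yv_\nu}$. The covariances are positive definite because $\nu<n/2\leq n(p_j+\frac12)$.
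\end{proof}

At $n=0$ the fermionic coupling matrix is simply $2\mathrm i$ times the imaginary part of Miller's Hamiltonian in dimension $2N$. If $\Omega$ is replaced by zero, the bosonic procedure produces a Wishart matrix with $n$ degrees of freedom. The commutator therefore enters only through the shifts $\mathrm i\nu\Omega$.

Bosonic displacements are easily included. If the means of $\rho$ and $\sigma$ differ by $x$, the relative entropy gains the term $\frac12x^TGx$ and the metric gains $dx^TG\,dx$. So $Z$ is multiplied by $(2\pi/n)^N$, and given $G$ the vector $x$ is Gaussian with covariance $(nG)^{-1}$.

\section{Summary}

The BKM ensemble is one member of an exactly solvable family of quantum Dirichlet distributions, labelled by a positive matrix. We found the normalisation and an exact sampler for the whole family, together with all moments of the entropy and the distribution of the relative entropy. For the invariant members we also gave the eigenvalue density and entropy variance in every dimension. The same weight yields solvable ensembles of fermionic and bosonic Gaussian states, with a sharp existence threshold in the bosonic case.

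Two limitations remain. The bosonic sampler requires integer $n$, although the ensemble exists for all real $n>2N-1$. Also, our ensembles prescribe the mean Hamiltonian rather than the mean state, so they answer the dual of the question posed in \cite{swm}. A closed form for $\langle\rho\rangle$ under $P_A$ would help to connect the two.

\appendix
\onecolumngrid

\section{Flattening the BKM volume}\label{app:flat}

For Hermitian matrices let $dY=\prod_kdY_{kk}\prod_{j>k}d^2Y_{jk}$. We first derive the known form of this measure in Gelfand--Tsetlin coordinates \cite{bary}. In the notation of \eqref{eq:build}, the characteristic polynomial of $Y_{k+1}$ is
\begin{equation}
\prod_j(t-y_j^{(k+1)})=(t-c)\prod_j(t-y_j^{(k)})-\sum_iw_i\prod_{j\neq i}(t-y_j^{(k)}).
\end{equation}
Setting $t=y_i^{(k)}$ gives the formula for $w_i$. All the $w_i$ are positive exactly when the two rows interlace strictly.

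The non-leading coefficients of this polynomial are affine in $(c,w)$, with Jacobian $\pm\Delta(y^{(k)})$. As functions of the roots they have Jacobian $\pm\Delta(y^{(k+1)})$. Moreover, $d^{2k}z=2^{-k}\prod_idw_i\,d\theta^{(k)}_i$. The product over $k$ telescopes to
\begin{equation}\label{eq:leb}
dY=2^{-M}\Delta(y^{(N)})\,dy\,d\theta .
\end{equation}

Put $T=XX^\dagger$. Its corners are $T_k=X_kX_k^\dagger$, so $\det T_k=g_1\cdots g_k$. Hence $\Tr L_k=\ln\det T_k$, and $L_{kk}=\ln g_k$. Exponentiating every entry of the pattern of $L$ has Jacobian $\prod_{k=1}^N\det T_k$. Applying \eqref{eq:leb} to both $T$ and $L$ therefore gives
\begin{equation}\label{eq:TL}
dT=\frac{\Delta(e^L)}{\Delta(L)}\,\prod_{k=1}^N\det T_k\;dL .
\end{equation}

Write row $k+1$ of $X$ as $(x^\dagger,\sqrt{g_{k+1}})$. The new column of $T_{k+1}$ is $(X_kx,\ \|x\|^2+g_{k+1})$, and this map has Jacobian $\det T_k$. Thus
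\begin{equation}\label{eq:chol}
dT=\prod_{k=1}^{N-1}\det T_k\;\prod_kdg_k\prod_{j>k}d^2X_{jk}.
\end{equation}

Finally, in an eigenbasis of $L$ with eigenvalues $\lambda_j$, the metric on the cone is
\begin{equation*}
\Tr(de^L\,dL)=\sum_{j,k}\frac{e^{\lambda_j}-e^{\lambda_k}}{\lambda_j-\lambda_k}\,|dL_{jk}|^2,
\end{equation*}
where the quotient means $e^{\lambda_j}$ for $j=k$. Its volume is
\begin{equation*}
dV_+=2^M(\det e^L)^{1/2}\,\frac{\Delta(e^L)}{\Delta(L)}\,dL .
\end{equation*}
Inserting \eqref{eq:TL}, \eqref{eq:chol} and $\det e^L=\det T=\prod_kg_k$ proves Lemma~\ref{lem:flat}.

\section{Spectral moments}\label{app:mom}

\emph{Proof of Theorem~\ref{thm:mom}.} The matrix $W$ has the spectrum of $XX^\dagger$. For distinct $a_k$, the unordered eigenvalues of the latter have density \cite{chel,fw}
\begin{equation}
\frac{\Delta(x)\det[x_j^{a_k-1}]\,e^{-\sum_jx_j}}{N!\,\mathcal Z_0(\vec a)},\qquad
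\mathcal Z_0(\vec a)=\Delta(\vec a)\prod_k\Gamma(a_k).
\end{equation}
Multiplying the determinant by $\sum_jx_j^s$ gives the sum over $k$ of the same determinant with $a_k$ replaced by $a_k+s$. The numerator integrates to $N!\,\mathcal Z_0$ for every positive parameter vector. Hence $\langle\prod_i\Tr W^{s_i}\rangle$ is the right side of \eqref{eq:shift} with $\mathcal Z_0$ in place of $\mathcal Z$. By \eqref{eq:split}, $\tau$ is an independent gamma variable of shape $\beta$. Dividing by $\langle\tau^{\sum_is_i}\rangle=\Gamma(\beta+\sum_is_i)/\Gamma(\beta)$ proves \eqref{eq:shift}.

For scalar $A$, first take distinct $a_k$ inside a circle about $a$ of radius less than $\min(a,s_1/2,\dots,s_l/2)$. Group the tuples $(k_1,\dots,k_l)$ by the partition $\mathcal P$ that records which entries coincide. The blocks then carry distinct indices $k_B$. Put $z_B=a_{k_B}$ and
\begin{equation*}
\tilde\Phi_s(z)=\frac{\Gamma(z+s)}{\Gamma(z)}\prod_{j=1}^N\frac{z+s-a_j}{z-a_j}.
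\end{equation*}
Comparing the Vandermonde factors pair by pair gives
\begin{equation}
\frac{\mathcal Z_0(\vec a+\sum_Bs_B\vec e_{k_B})}{\mathcal Z_0(\vec a)}
=\prod_B\frac{\Res_{z_B}\tilde\Phi_{s_B}}{s_B}
\prod_{B<B'}\frac{(z_B+s_B-z_{B'}-s_{B'})(z_B-z_{B'})}{(z_B+s_B-z_{B'})(z_B-z_{B'}-s_{B'})}.
\end{equation}
By Cauchy's determinant formula, the factors other than the residues combine into $\det[1/(s_B+z_B-z_{B'})]$. This determinant vanishes when two $z_B$ coincide. The sum over distinct $k_B$ is therefore the integral of $\det[\cdots]\prod_B\tilde\Phi_{s_B}(z_B)\,dz_B/2\pi\mathrm i$, with every variable running over the circle.

Now let all $a_k\to a$. The integrand converges uniformly, and the moments are continuous in $\vec a$ by Step A of Theorem~\ref{thm:alg}. With $z_B=a+u_B$ we obtain \eqref{eq:res}. The formula for $\langle S^l\rangle$ follows from $S=-\partial_s\Tr\rho^s|_{s=1}$, since this derivative is uniformly bounded near $s=1$.

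\emph{Eigenvalue density.} For $l=1$ we have $Q(s)=s^{-1}\Res_{u=0}\Phi_s$. Expanding $(1+s/u)^N$ gives \eqref{eq:Q}. Multiplying by $\Gamma(\beta)/\Gamma(\beta+s)$ yields
\begin{equation*}
N\int_0^1r^sP(r)\,dr=\sum_{k=0}^{N-1}\binom N{k+1}\frac{s^k}{k!}\,\partial_u^k\int_0^1r^sh_u(r)\,dr\,\Big|_{u=a}.
\end{equation*}
Integration by parts turns each factor $s$ into $-\partial_rr$. The boundary terms vanish because $a>0$ and $\beta-a=(N-1)(a+N/2)>N-1$. Uniqueness of the Mellin transform gives \eqref{eq:dens}.

\emph{Variance.} Let $\phi_k(s)$ be the coefficient of $u^{-k-1}$ in $\Phi_s$. We have
\begin{equation*}
\Phi_1=(a+u)(1+1/u)^N,\qquad
\partial_s\Phi_s|_{s=1}=\Phi_1\Big[\psi_0(a+1+u)+\frac N{1+u}\Big].
\end{equation*}
It follows that $\phi_k(1)=b_k$ and $\phi_k'(1)=c_k$, with $b_0=\beta$. The case $l=2$, before division by the moments of $\tau$, reads
\begin{equation*}
\operatorname{Cov}(\Tr W^s,\Tr W^t)=Q(s+t)-\Res_{u=v=0}\frac{\Phi_s(u)\Phi_t(v)}{(s+u-v)(t+v-u)} .
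\end{equation*}
By partial fractions the double residue equals $[\chi(s,t)+\chi(t,s)]/(s+t)$, where
\begin{equation*}
\chi(s,t)=\sum_{j,k=0}^{N-1}(-1)^j\binom{j+k}j\frac{\phi_j(s)\,\phi_k(t)}{s^{j+k+1}} .
\end{equation*}
Applying $\partial_s\partial_t$ at $s=t=1$ turns the double residue into $\Xi$. So $E=\Tr W\ln W$ has mean $Q'(1)=c_0-b_0=\beta\mu$ and variance $Q''(2)-\Xi$.

Since $E=\tau(\ln\tau-S)$ with $\tau$ independent of $S$, we also have
\begin{align*}
\langle E\rangle&=\beta[\psi_0(\beta+1)-\langle S\rangle],\\
\langle E^2\rangle&=\beta(\beta+1)\big[(\psi_0(\beta+2)-\langle S\rangle)^2+\psi_1(\beta+2)+\Var S\big].
\end{align*}
Solving these and using the recurrences of $\psi_0$ and $\psi_1$ gives the stated mean and \eqref{eq:var}.

\section{Mean entropy at large dimension}\label{app:asym}

Take $a=\frac12$ and complex $s$ with $|s-1|\leq\frac1{10}$. The substitution $u=v-s/2$ gives
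\begin{equation}
Q(s)=\frac1{2\pi\mathrm is}\oint\frac{\Gamma(v+\frac{1+s}2)}{\Gamma(v+\frac{1-s}2)}\Big(\frac{v+s/2}{v-s/2}\Big)^Ndv .
\end{equation}
Choose the contour to consist of two rays leaving $-\frac12$ in the directions $\pm3\pi/4$, closed on the right by an arc of $|v|=N$. It encloses $s/2$ and no pole of the gamma function.

On the rays $\operatorname{Re}(v\bar s)\leq-c|v|$ for an absolute constant $c>0$. The $N$th power is therefore at most $e^{-c'N/|v|}$ there, and the part with $|v|\leq\sqrt N$ is smaller than any power of $N$. On the remainder we use the expansion \cite{dlmf}
\begin{equation*}
\frac{\Gamma(v+\frac{1+s}2)}{\Gamma(v+\frac{1-s}2)}=v^s\Big[1-\frac{s(s^2-1)}{24v^2}+O(|v|^{-4})\Big].
\end{equation*}
With $z=N/v$, so that $1\leq|z|\leq\sqrt N$, the integrand becomes
\begin{equation*}
N^sz^{-s}e^{sz}\Big[1+\frac{2s^3z^3-s(s^2-1)z^2}{24N^2}+O\Big(\frac{|z|^6}{N^4}\Big)\Big].
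\end{equation*}
The factor $e^{sz}$ decays exponentially along the rays, so we may extend them to a Hankel contour. Using $dv=-Nz^{-2}dz$ and Hankel's formula $\int z^{-b}e^{sz}dz/2\pi\mathrm i=s^{b-1}/\Gamma(b)$, we find, uniformly in the disc,
\begin{equation}
\frac{Q(s)}{N^{s+1}}=\frac{s^s}{\Gamma(s+2)}+\frac{s^{s-1}(s-1)^2}{24\,\Gamma(s)\,N^2}+O(N^{-4}).
\end{equation}
Cauchy's estimate allows us to differentiate at $s=1$, where the second term has a double zero. Since $Q(1)=\beta=N^2/2$, this gives $\mu=\ln N+\gamma-\frac12+O(N^{-4})$. Substituting in $\langle S\rangle=\psi_0(N^2/2+1)-\mu$ proves \eqref{eq:sharp}.

\section{Volume form for Gaussian states}\label{app:gauss}

Throughout this appendix, $\propto$ hides only nonzero constants that depend on $N$ alone.

\emph{Normal form.} Write $G=OD_\epsilon O^T$, where $D_\epsilon$ is the normal form, and $O\in\mathrm O(2N)$ for fermions or $O\in\mathrm{Sp}(2N,\mathbb R)$ for bosons. The products of the positive roots of these groups are, respectively,
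\begin{equation*}
\varpi(\epsilon)\propto\Delta(\epsilon^2),\qquad\varpi(\epsilon)\propto\Delta(\epsilon^2)\prod_j\epsilon_j .
\end{equation*}
Weyl's integration formula gives $dG\propto\varpi(\epsilon)^2d\epsilon\,dO$, with $dO$ a Haar measure.

The gradient of $F$ is an equivariant map, which sends the normal-form parameters $\epsilon_j$ to $|f'(\epsilon_j)|$. Applying Weyl's formula to its source and its target shows that its Jacobian is
\begin{equation*}
\det d^2F\propto\frac{\varpi(|f'|)^2}{\varpi(\epsilon)^2}\prod_jf''(\epsilon_j).
\end{equation*}
Put $w=2\cosh(\epsilon/2)$ for fermions and $w=2\sinh(\epsilon/2)$ for bosons. Then $|f'|=w'/w$, $f''=w^{-2}$ and $f'^2=\frac14\mp w^{-2}$, with the upper sign for fermions. Hence
\begin{equation}\label{eq:dVG}
dV(G)\propto\varpi(\epsilon)\,\varpi(w'/w)\prod_j\frac{d\epsilon_j}{w_j}\;dO,
\qquad\Delta\big((w'/w)^2\big)=\pm\Delta(w^{-2}).
\end{equation}
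Absolute values can be omitted because $|f'|$ is monotone.

\emph{Group integral.} Let $Y$ be of the same type as $G$, with distinct positive normal-form parameters $y_j$. Then
\begin{equation}\label{eq:HC}
J(\epsilon,y):=\int e^{-\frac12\Tr(OD_\epsilon O^TY)}dO\propto\frac{\det[\kappa(\epsilon_iy_j)]}{\varpi(\epsilon)\varpi(y)},
\end{equation}
with $\kappa(t)=\cosh t$ for fermions and $\kappa(t)=e^{-t}$ for bosons. The first case is Harish-Chandra's integral for $\mathrm O(2N)$ \cite{hc,mcs}. The second is a noncompact formula of Duistermaat--Heckman type \cite{pw}, and we include a short derivation.

The integrand decays like a Gaussian in $\|O\|$, while the Haar measure of $\{\|O\|\leq r\}$ grows polynomially. So $J$ is a smooth invariant function of $Y>0$. It is an eigenfunction of $p(\partial_Y)$ for every invariant polynomial $p$.

Harish-Chandra's restriction theorem \cite{hc} states that $p(\partial_Y)$ acts on invariant functions, restricted to a Cartan subalgebra, as $\varpi^{-1}p(\partial_y)\varpi$. Hence, on $(0,\infty)^N$ and for every symmetric polynomial $e$,
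\begin{equation*}
e(\partial_{y_1}^2,\dots,\partial_{y_N}^2)\,[\varpi(y)J]=e(\epsilon_1^2,\dots,\epsilon_N^2)\,\varpi(y)J .
\end{equation*}
For distinct positive $\epsilon_j$, the solutions are spanned by the functions $\exp(\sum_j\pm\epsilon_{\pi(j)}y_j)$, with $\pi$ a permutation. Since $J$ is positive and decreases in each $y_j$, only minus signs can occur. Antisymmetry of $\varpi(y)J$ in $y$ then leaves a multiple of $\det[e^{-\epsilon_iy_j}]$. The symmetry $J(\epsilon,y)=J(y,\epsilon)$ fixes the dependence of that multiple on $\epsilon$, which proves \eqref{eq:HC}.

\emph{Energy integral.} Inserting \eqref{eq:dVG} and \eqref{eq:HC} in $I(Y)$ and using Andr\'eief's identity gives
\begin{equation*}
I(Y)\propto\frac{\det[I_i(y_j)]}{\varpi(y)},\qquad 0\leq i<N,\quad1\leq j\leq N .
\end{equation*}
For fermions put $h=(n+1)/2$ and assume $y<h$. Euler's beta integral gives
\begin{equation*}
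I_i(y)=\int_0^\infty\cosh(\epsilon y)\,w^{-n-1-2i}d\epsilon
=\frac{\Gamma(h+y)\Gamma(h-y)}{2\,\Gamma(n+1+2i)}\prod_{l=0}^{i-1}\big[(h+l)^2-y^2\big].
\end{equation*}
For bosons put $h=(n-1)/2$ and assume $y>h$ and $n>2N-1$. We integrate by parts once and use
\begin{equation*}
\int_0^\infty e^{-\epsilon y}w^b\,d\epsilon=\frac{\Gamma(y-b/2)\,\Gamma(b+1)}{\Gamma(y+b/2+1)},
\end{equation*}
which gives
\begin{equation*}
I_i(y)=\int_0^\infty e^{-\epsilon y}\,w'w^{n-2-2i}d\epsilon
=\frac{y\,\Gamma(n-1-2i)\,\Gamma(y-h)}{\Gamma(y+h+1)}\prod_{l=0}^{i-1}\big[y^2-(h-l)^2\big].
\end{equation*}
In both cases the last product is a polynomial of degree $i$ in $y^2$ with leading coefficient $\pm1$. The determinant of these polynomials is $\pm\Delta(y^2)$, so $\varpi(y)$ cancels and
\begin{align}
I(Y)&=c_{\rm F}\prod_{j=1}^N\frac{\Gamma(\frac{n+1}2+y_j)\,\Gamma(\frac{n+1}2-y_j)}{\Gamma(n+2j-1)}&&\text{(fermions)},\label{eq:IF}\\
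I(Y)&=c_{\rm B}\prod_{j=1}^N\frac{\Gamma(n+1-2j)\,\Gamma(y_j-\frac{n-1}2)}{\Gamma(y_j+\frac{n+1}2)}&&\text{(bosons)},\label{eq:IB}
\end{align}
where $c_{\rm F}$ and $c_{\rm B}$ depend only on $N$. Since $I$ is convex in $Y$, these formulas extend by continuity to degenerate $y_j$. By \eqref{eq:relG}, $Z(n,\sigma)=e^{nS(\sigma)}I(nC)$, which gives \eqref{eq:ZF} and \eqref{eq:ZB} up to the constants.

\emph{Constants.} Take $\sigma$ faithful. The function $G\mapsto S(\sigma\|\rho_G)$ is strictly convex. It vanishes at $\rho_G=\sigma$, where its Hessian is the metric. Since $Z(n,\sigma)$ is finite for some $n$, Laplace's method gives $Z(n,\sigma)\sim(2\pi/n)^{D/2}$ as $n\to\infty$. Here $D=N(2N\mp1)$ is the dimension of the manifold. Stirling's formula applied to \eqref{eq:IF} and \eqref{eq:IB} gives instead $Z(n,\sigma)\sim c_{\rm F,B}\,(2\pi)^{N/2}n^{-D/2}$. Therefore $c_{\rm F}=(2\pi)^{N(N-1)}$ and $c_{\rm B}=(2\pi)^{N^2}$.

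\emph{Bosonic threshold.} Take distinct positive $y_j$, and let $\epsilon_1\to0$ with the other energies fixed and distinct. The determinant $\det[e^{-\epsilon_iy_j}]$ has a nonzero limit, because exponentials form a Chebyshev system. By \eqref{eq:dVG}, the nonnegative integrand of $I(Y)$ then behaves as a nonzero multiple of $\epsilon_1^{\,n-2N}$. So $I(Y)$ diverges for $n\leq2N-1$. As $I$ decreases when $Y$ increases, the divergence extends to every $Y\geq0$. This completes the proof of Theorem~\ref{thm:gauss}.

\end{document}
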